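\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bbs}{{\mathbb S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Lie}{{\mathcal L}}
\newcommand{\Proof}{\noindent{\sc Proof:} }
\newcommand{\EndProof}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Rank $2$ integrable systems of Prym varieties\\[1mm]
without genericity conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Near a smooth fibre, an algebraically integrable system is a Lagrangian fibration by abelian varieties over a ball $U$. When the fibres are built from curves, one can hope to recover the system from a single variety of small dimension in which all the curves lie. Hurtubise \cite{Hu1} did this for Jacobians: if the pull-back of the symplectic form to the family of curves has square zero, the curves lie on a symplectic surface. A survey is given in \cite{Hu2}.

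Hurtubise and Markman \cite{HM} extended this to generalised Prym varieties. Here a finite group $W$ acts on a family of curves $\bbs\to U$ and on a lattice $\chi$ of rank $v$, with $V=\chi\otimes\CC$. The symplectic form gives a $V^*$-valued two-form $\Omega$ on $\bbs$, and the system has {\em rank two} if $\Omega\wedge\Omega=0$. Under genericity conditions called A and \^B, they embed the curves $S_u$ in a $(v+1)$-fold $X$ which carries $\Omega$ \cite[Theorem 1.1]{HM}. Under stronger conditions they prove rigidity: $X$ fibres over a fixed curve, onto which every quotient $S_u/W$ maps isomorphically \cite[Theorem 1.2]{HM}.

The stronger conditions say that $q:S_u\to S_u/W$ is simply ramified and that the rank $v$ bundle
$$\cE=\big(q_*(K_{S_u}\otimes V^*)\big)^W$$
is generated by its global sections. They are verified in \cite[\S4.2]{HM} when the stabilisers are reflections and the branch points are numerous. In general such bundles have base points, and they need not even be generically generated; see Landesman and Litt \cite{LL1,LL2}.

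This paper studies rank two systems with no condition on the stabilisers or on the base locus. Write $d=\dim U$, let $g$ be the genus of $S_u/W$, and let $n\le v$ be the rank of the subsheaf of $\cE$ generated by global sections, for general $u$. We work near a general point of $U$, with the normalisation of $V$ given in section \ref{sec-def}. The first theorem also asks that the system be {\em irredundant} (Definition \ref{def-irr}). This too is a normalisation, achieved by replacing each curve with its Abel--Prym curve.

\begin{thm}\label{thm-X}
Consider an irredundant rank two system with $v\ge2$, and suppose that $d\ge5$ or $n\ge3$. There are a complex $W$-manifold $X$, a closed, invariant, generically non-degenerate $V^*$-valued two-form $\Omega_X$, and an equivariant map $\bbs\to X$ which embeds every $S_u$ and pulls $\Omega_X$ back to $\Omega$. The curves $S_u$ are all the small $W$-invariant deformations of any one of them in $X$.

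(i) If $n\ge2$, then $\dim X=v+1$, and $X$ has a non-singular $W$-invariant foliation of codimension one with isotropic leaves.

(ii) If $n=1$, then $X$ is a surface and $g=0$.
\end{thm}

Rigidity does not survive unchanged. The curves still map to a fixed curve, but the quotients may be double covers of it.

\begin{thm}\label{thm-rigid}
Consider a rank two system with $n\ge3$, or with $n=2$ and $d\ge5$. If $g=1$, suppose also that $d\ge\max(7,v+3)$. There are a closed curve $\Sigma$ and a $W$-invariant holomorphic map $\pi:\bbs\to\Sigma$ with $\Omega$-isotropic fibres, such that one of the following holds.

(a) Each map $S_u/W\to\Sigma$ is an isomorphism.

(b) $\Sigma=\PP^1$, $g\ge1$, and each map $S_u/W\to\Sigma$ has degree two.

(c) $\Sigma$ is elliptic, $v=2$, $W$ is dihedral, and each map $S_u/W\to\Sigma$ has degree two.

\noindent If the system is irredundant, $\pi$ factors through $X$.
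\end{thm}

We shall see that $d\ge v(g-1)$, and that $n=1$ forces $g=0$ when $v\ge2$ and $d\ge5$. This gives:

\begin{cor}
Let $v\ge3$, and let one of the quotients $S_u/W$ in a rank two system be non-hyperelliptic of genus at least $3$. Then (a) holds, and all the quotients are isomorphic.
\end{cor}

Both exceptions occur, and the number $7$ cannot be lowered. In particular, conditions A and \^B do not imply rigidity.

\begin{thm}\label{thm-ex}
There are rank two systems of each of the following kinds which satisfy conditions A and \^B of \cite{HM}:

(i) of type (b), with $S_u/W$ varying in moduli, for all $v\ge2$, $g\ge1$ and arbitrarily large $d$;

(ii) of type (c), with $S_u/W$ non-hyperelliptic and varying in moduli, for all $g\ge4$;

(iii) with $v=2$, $g=1$, $d=6$, and admitting over no open subset of $U$ a non-constant invariant map to a closed curve with isotropic fibres.
\end{thm}

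One question is left open: we do not know whether, for $g=1$, the bound $d\ge v+3$ is needed in addition to $d\ge7$.

Section \ref{sec-prym} constructs a meromorphic connection on the family of curves and describes its poles. It builds on three ideas of \cite[\S\S2.3, 2.4, 4.2]{HM}: the common factor $\phi_0$ of the components of $\Omega$, the drop in rank where a curve is tangent to $\phi_0=0$, and the Serre dual description of base points. There, unwanted tangencies are excluded by hypothesis. In section \ref{sec-rigidity} we classify them, by differentiating along the connection the meromorphic functions which they produce, and prove Theorem \ref{thm-rigid}. Theorem \ref{thm-X} is proven in section \ref{sec-X}, and section \ref{sec-ex} contains the examples.

\section{Prym varieties}\label{sec-prym}

\subsection{Definitions}\label{sec-def}

Our notation is as follows.
\begin{trivlist}
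\item[-] $W$ acts faithfully on $\chi$ and on the fibres $S=S_u$ of a smooth family $\bbs\to U$ of compact connected curves. An invariant positive definite rational form $(\ ,\ )$ identifies $V$ with $V^*$.
\item[-] $\cC=\bbs/W$ is the family of quotients $C=S/W$.
\item[-] $H=H^0(C,\cE)=H^0(S,K_S\otimes V)^W$, and $\cE=K_C\otimes E$.
\item[-] $N\subset\cE$ is the subsheaf generated by $H$. It has rank $n$ and saturation $\bar N$, and $Q=\cE/\bar N$.
\end{trivlist}
We normalise $V$ so that every irreducible rational summand contributes to $H$. Other summands do not affect the Prym variety $(J(S)\otimes\chi)^W_0$ up to isogeny; one discards them and divides by the resulting kernel in $W$, as in \cite[\S2.1]{HM}. We remove proper analytic subsets from $U$ and shrink it to a smaller ball whenever convenient. All statements are thus valid near each point of a dense open subset of the original base.

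The form $\Omega$ is the pull-back under the Abel map of the $V$-valued form on the Jacobians which corresponds to the symplectic form \cite[\S\S2.2, 2.3]{HM}. We use three of its properties.
\begin{trivlist}
\item[1.] It is holomorphic, closed and $W$-invariant.
\item[2.] For $\xi\in T_uU$, let $\psi_\xi$ be the restriction to $S$ of the contraction of $-\Omega$ with a lift of $\xi$. Then $\xi\mapsto\psi_\xi$ is an isomorphism $T_uU\to H$. We identify these spaces.
\item[3.] The wedge product of any two components of $\Omega$, equal or not, is zero.
\end{trivlist}
Conversely, such a form defines a rank two system. Its sum over the factors of a high relative symmetric power descends to the relative Picard variety, and one applies \cite[\S2.2]{HM}; compare \cite[\S5.3]{HM}.

\begin{defi}\label{def-irr}
The system is {\em irredundant} if, for general $u$, the identity is the only germ of automorphism of $S$ which fixes a point and preserves every form in $H$.
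\end{defi}

This holds if the forms have no common zero, which is condition A. It also holds if the Abel--Prym map, obtained by integrating the forms, is birational onto its image. The forms always descend to the normalisation of that image, and so does $\Omega$, as one sees by taking its trace. Every system is therefore pulled back from an irredundant one with the same $W$, $V$, $d$ and $n$.

By duality, $E^*=(q_*(\cO_S\otimes V))^W$ is the sheaf of equivariant maps $S\to V$. An equivariant system of $V$-valued principal parts comes from an equivariant meromorphic map if and only if its residue pairing with $H$ vanishes.

Since $q^*E^*\subset\cO_S\otimes V$, the bundle $E$ has no quotient of negative degree. In particular $d\ge v(g-1)$. The dual of a quotient bundle of degree zero pulls back to $\cO_S\otimes V_0$, where all stabilisers act trivially on the subrepresentation $V_0$. When $g=1$, a non-trivial irreducible representation of this kind carries no forms, and neither do its Galois conjugates. So for $g=1$ every quotient bundle of $E$ of degree zero is trivial.

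\medskip
{\em Until the end of section \ref{sec-X} we assume that $v\ge2$, and that $d\ge5$ or $n\ge3$.}

\subsection{Foliations}

With $t$ a local coordinate along the curves, write $\psi_\xi=\psi(\xi)\,dt$. Then $\Omega=dt\wedge\psi+(\mbox{terms without }dt)$.

\begin{lemma}\label{lem-span}
At a general point of $\bbs$, the values of $\Omega$ lie in the $n$-dimensional span of the vectors $\psi(\xi)$. If $n=1$, then $g=0$.
\end{lemma}

\Proof
Evaluating $\Omega$ on invariant local lifts of two vectors gives a section of $E^*\subset E$. Its class modulo the span does not depend on the lifts, and defines
$$b:\Lambda^2H\otimes\cO_C\longrightarrow Q\otimes K_C^{-1}.$$
We must show that $b=0$. If $a\in V$ is orthogonal to the span at a point, then $(a,\Omega)$ has no $dt$ term there. By property 3 it is divisible by every component of $\psi$, hence by $n$ independent covectors. This settles the case $n\ge3$.

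Let $n=2$. Then $b$ factors through $\det N$. A general section $s$ of $N$ has no zeros, so
\begin{equation}\label{eq-det}
s\wedge H\subset H^0(\det N)\quad\mbox{has dimension }d-1.
\end{equation}
If $b\ne0$, then $v\ge3$ and $K_C\otimes\det N\subset Q$. Since $H^0(\bar N)=H$, Riemann--Roch gives
$$\deg N+g-1\le h^0(Q)\le h^1(\bar N)\le d-\deg N+2g-2 .$$
For $g=0$, (\ref{eq-det}) gives $\deg N\ge d-2$, whence $d\le3$. For $g\ge1$ it gives $\deg N\ge d-1$, whence $3g-3\le d\le g+1$ and again $d\le3$. So $b=0$.

Let $n=1$. If $\bar N$ were special we would have $2g-2\le d\le g$, so that $d\le2$. Thus $h^1(\bar N)=0$ and $h^0(Q)=0$. As $Q\otimes K_C^{-1}$ is a quotient of $E$, the remarks on degrees above force $g=0$. Now $N=\cO(d-1)$, the kernel $M$ of $H\otimes\cO\to N$ is $\cO(-1)^{d-1}$, and $b$ vanishes on $\Lambda^2M$. So $b$ factors through $M\otimes N=\cO(d-2)^{d-1}$. The summands of $Q\otimes K_C^{-1}$ have degree at most one, so $b=0$.
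\EndProof

From here to the end of section \ref{sec-rigidity}, let $n\ge2$.

\begin{prop}\label{prop-conn}
There is a unique meromorphic connection $\xi\mapsto\tilde\xi$ on $\bbs\to U$ with $\Omega$-isotropic horizontal spaces. It is $W$-invariant, and the Lie derivative $\Lie_\xi$ along $\tilde\xi$ satisfies
\begin{equation}\label{eq-closed}
\Lie_\xi\psi_\eta-\Lie_\eta\psi_\xi=\psi_{[\xi,\eta]}.
\end{equation}
If its curvature $R$ is not zero, then $n=2$, and the meromorphic vector fields $R(\xi,\eta)$ on $C$ span a space of dimension at least $d-1$.
\end{prop}

\Proof
At a general point, Lemma \ref{lem-span} lets us choose a basis of $V$ in which $\Omega$ has just $n$ non-zero components $\Omega_i$, with the $\psi_i$ independent. Each $\Omega_i$ is decomposable. It defines a plane in the cotangent space, which meets $T^*U$ in the line of $\psi_i$, and any two of these planes meet in a line. Such planes either share a line or lie in a three-dimensional space. For $n\ge3$ the second possibility contradicts the independence of the $\psi_i$. So there is a unique common line, and it is not in $T^*U$. Thus
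\begin{equation}\label{eq-factor}
\Omega=(dt+\beta)\wedge\psi,\qquad \tilde\xi=\xi-\beta(\xi)\partial_t ,
\end{equation}
where $\beta$ is a meromorphic one-form without $dt$ term. Invariance follows from uniqueness.

Evaluating $d\Omega=0$ on $\tilde\xi,\tilde\eta,\partial_t$ gives (\ref{eq-closed}). Evaluating it on three horizontal vectors gives $R\wedge\psi=0$. So $R=0$ if $n\ge3$. If $n=2$, then $R$ is a multiple of $\psi_1\wedge\psi_2$, and (\ref{eq-det}) applies.
\EndProof

When $R=0$ the connection is a foliation, the $\phi_0$-foliation of \cite{HM}. Its singular set has codimension at least two and misses the general curve. Locally it has a first integral $z$ with $dz\ne0$. The Poincar\'e lemma along the leaves gives a holomorphic $V$-valued function $\lambda$ with
\begin{equation}\label{eq-darboux}
\Omega=dz\wedge d\lambda,\qquad \psi_\xi=(\tilde\xi\lambda)\,dz .
\end{equation}

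\subsection{Tangency points}

The connection descends to $\cC$. We call $p\in C$ a {\em tangency point} if the descended connection has a pole there. Fix $x\in S$ over $p$, with stabiliser $G$ of order $m$. Choose $t$ so that $G$ acts linearly on it and the polar divisor is $t=0$, and put $w=t^m$. Then
$$\tilde\xi w=\kappa(\xi)\,w^{1-e}+(\mbox{higher order}),$$
where $e\ge2$ and $\kappa$ is a non-zero linear form on $H$.

\begin{lemma}\label{lem-local}
Let $\kappa(\xi_0)\neq0$.

(a) Near $p$ we have $N\subset\cO\psi_{\xi_0}+w^{e-1}\cE$. The evaluation map $H\to\cE_p$ vanishes on $\ker\kappa$, and so has rank at most one.

(b) Near $x$ there is a $G$-invariant subbundle $P\subset\cO_S\otimes V$ of rank $v-1$ with the following property. Every equivariant section of $P$ with a pole of order less than $em$ has the same principal part at $x$ as an equivariant meromorphic map $S\to V$ with poles only over $p$.
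\end{lemma}

\Proof
The function $\beta(\xi_0)$ has a pole of order $em-1$ in $t$, and $\rho_\xi=\beta(\xi)/\beta(\xi_0)$ is a holomorphic function of $w$ with value $\kappa(\xi)/\kappa(\xi_0)$ at $p$. By (\ref{eq-factor}), $\beta\wedge\psi$ is holomorphic. Therefore
\begin{equation}\label{eq-cong}
\psi(\xi)\equiv\rho_\xi\,\psi(\xi_0)\pmod{t^{em-1}}.
\end{equation}
Since $m\,t^{em-1}dt=w^{e-1}dw$, this proves (a). For (b), let $P$ be the subbundle orthogonal to $\psi(\xi_0)$. By (\ref{eq-cong}), the sections in question have no residue against any form in $H$.
\EndProof

For an eigenvector $a\in P_x$ of $G$, let $j\in\{1,\dots,m\}$ be the exponent for which $t^{-j}a$ is equivariant. Extend $t^{-j}a$ to an equivariant section $s$ of $P$. Part (b) gives a map $f_a$ with the principal part of $s$. If $e\ge3$ or $j<m$, it also gives a map $f'_a$ with the principal part of $w^{-1}s$.

\begin{lemma}\label{lem-double}
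Let $g\ge1$, and suppose that $P_x$ is not totally isotropic, as is automatic for $v\ge3$. Then $(f,f)$ has a double pole at $p$ for some $f\in H^0(E^*(p))$. If $g\ge2$, then $e=2$.
\end{lemma}

\Proof
Take eigenvectors $a,b\in P_x$ with $(a,b)\ne0$. The function $(f_a,f_b)$ on $C$ has a single pole, of order one or two, and order one is impossible. The first claim follows by polarisation. If $e\ge3$, then $(f'_a,f_b)$ has a single pole of order three, and $g\le1$.
\EndProof

\section{Rigidity}\label{sec-rigidity}

The map $\pi$ will always come from the following lemma.

\begin{lemma}\label{lem-descent}
If there are no tangency points, case (a) of Theorem \ref{thm-rigid} holds. Suppose instead that all tangency points have $e=2$ and are fixed by an involution $\iota$ of $\cC$ over $U$ which preserves the connection. Then $\cC/\iota\cong\Sigma\times U$ for a closed curve $\Sigma$, and $\bbs\to\Sigma$ has isotropic fibres.
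\end{lemma}

\Proof
In the second case, choose $w$ odd under $\iota$. Then $\tilde\xi(w^2)$ is holomorphic. So we have a holomorphic connection on $\cC$ or on $\cC/\iota$. A closed curve has at most three independent holomorphic vector fields, so this connection is flat by Proposition \ref{prop-conn}. It trivialises the family, and the fibres over $\Sigma$ are horizontal.
\EndProof

{\sc Remark:} By Lemma \ref{lem-local}(a), case (a) holds in every genus if $H\to\cE_p$ has rank at least two for all $p$. Surjectivity, which is assumed in \cite{HM}, is not needed.

\subsection{Rational and elliptic quotients}

If $g=0$, then $\cE$ is a sum of line bundles and $N$ is a subbundle. The remark applies. Now let $g=1$.

\begin{lemma}\label{lem-ell}
The connection is flat. Moreover, let $p$ be a tangency point.

(a) If $d>n$, then $\cE\cong\cO(p)^{v-1}\oplus L$ with $L$ a line bundle of degree $d-v+1\ge2$. There is no other tangency point, and $e=2$.

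(b) If $H\to\cE_p$ is zero, then $\cE\cong\cO(p)^v$ and $e=2$.
\end{lemma}

\Proof
By Atiyah \cite{A}, an indecomposable bundle of degree $\delta\neq0$ has $\max(\delta,0)$ independent sections. One of degree zero has at most one, and none after a general twist of degree zero.

The indecomposable summands of $\cE$ are copies of $\cO$ or have degree $\delta>0$. On a summand $\cE'$ of the second kind, evaluation at $p$ has rank $\delta-h^0(\cE'(-p))$. This is zero only for $\cO(p)$. It is one only if $\cE'$ is a line bundle, or has degree one, or has degree and rank two. In the last two cases the sections of $\cE'$ are generically independent. Since the total rank at $p$ is at most one, we get the stated splittings.

In both (a) and (b), $\cE$ is generated away from $p$ and $N\supset w\cE$. Lemma \ref{lem-local}(a) then excludes other tangency points and, as $v\ge2$, it excludes $e\ge3$.

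Flatness needs proof only when $n=2$ and there is a tangency point. We are then in case (a). The lifts $\tilde\xi$ have simple poles at $p$, so their brackets have at most double poles. Thus $R$ takes values in $H^0(T_C(2p))$, which has dimension $2<d-1$.
\EndProof

\begin{prop}\label{prop-ell}
If $g=1$, $d\ge\max(7,v+3)$ and there is a tangency point $p$, then case (b) of Theorem \ref{thm-rigid} holds.
\end{prop}

\Proof
Lemma \ref{lem-ell}(a) applies, with $\deg L\ge4$. The spaces $D=H^0(L)\subset H$ form a distribution on $U$. The pairing with $H$ takes values in $H^0(\cO(p))=\CC$, and identifies $H^0(E^*\otimes T_C(p))$ with $(H/D)^*$.

\smallskip\noindent\underline{Step I}: {\em For some $F\in H^0(E^*\otimes T_C(p))$, the section $(F,F)$ has a double pole.}
Trivialise $T_C$. For $v\ge3$ the claim is Lemma \ref{lem-double}. Let $v=2$. The rotations in $W$ form a group of order $1,2,3,4$ or $6$. So $V$ has isotropic coordinates $\lambda_\pm$ in which $\lambda_+^k+\lambda_-^k$ is invariant, with $k=4$ or $6$. If the claim fails for the generator $F=(F_+,F_-)$, its leading coefficient is isotropic, and so $F_+^k\ne F_-^k$. The gradient $(F_-^{k-1},F_+^{k-1})$ is then a section of $E^*(5p)$ generically independent of $F$. Hence $\deg L\le5$ and $d\le6$, a contradiction.

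\smallskip\noindent\underline{Step II}: {\em $D$ is integrable.}
Use (\ref{eq-darboux}) near a general point $y\in C$. For fixed $z$, the function $\lambda$ is a submersion from $U$ to $V$, and the kernel of its differential is $H^0(L(-y))$. The bracket $\Lambda^2D\to TU/D$ therefore vanishes on each of these hyperplanes of $D$. Their equations span $D^*$, and a non-zero two-form is not divisible by three independent covectors. So the bracket vanishes.

\smallskip\noindent\underline{Step III}:
Choose a function $h$ on $U$, constant along $D$, such that the section $F$ defined by $(F,\psi_\xi)=dh(\xi)$ is as in Step I. Put $\Gamma=(F,F)\in H^0(T_C^2(2p))$. Near a general point, $h$ is a function of $(z,\lambda)$, and $F=({\rm grad}_\lambda h)\,\partial_z$. So $\Gamma$ is a function of $(z,\lambda)$ times $\partial_z^2$, and $\Lie_\xi\Gamma$ depends linearly and pointwise on $\psi_\xi$. Consequently
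$$\Lie_\xi\Gamma=\mu\,\psi_\xi\qquad(\xi\in D)$$
for one meromorphic section $\mu$ of $T_C^2\otimes L^{-1}$.

Near $p$ we may take $z=z_0(u)+w^2$, so that $\tilde\xi w=-\xi(z_0)/2w$. There $\Gamma=\Gamma_0\,\partial_z^2$ with $\Gamma_0$ holomorphic, and $\tilde\xi\Gamma_0$ has at most a simple pole. Thus $\Lie_\xi\Gamma$ lies in $H^0(T_C^2(3p))$, which has dimension $3<\dim D$. It follows that $\mu=0$.

Since $L$ is generated at $p$, Lemma \ref{lem-local}(a) provides $\xi\in D$ with $\xi(z_0)\ne0$. The equation $\tilde\xi\Gamma_0=0$ forces $\Gamma_0$ to be even in $w$, because a lowest odd term $w^k$ would produce a term $w^{k-2}$. Hence $w\mapsto-w$ preserves the quadratic differential $1/\Gamma$, which has a double zero at $p$. So does the involution $\iota$ of $C$ which fixes $p$, since it acts trivially on $H^0(T_C^2(2p))$. Only one germ of involution preserves $s^2ds^2$, so the two agree. Thus $\iota$ preserves $z$, and by analytic continuation it preserves the connection. Now apply Lemma \ref{lem-descent}.
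\EndProof

\subsection{Hyperelliptic tangency points}

For the rest of this section let $g\ge2$. We call a tangency point $p$ {\em hyperelliptic} if $h^0(\cO_C(2p))=2$ and $e=2$. By Lemma \ref{lem-double}, every tangency point is hyperelliptic when $v\ge3$.

\begin{prop}\label{prop-hyp}
If there are tangency points and all of them are hyperelliptic, then the hyperelliptic involution $\iota$ preserves the connection, and case (b) of Theorem \ref{thm-rigid} holds.
\end{prop}

\Proof
With $w$ odd under $\iota$, the polar part $\kappa(\xi)w^{-1}\partial_w$ of $\tilde\xi$ is invariant. So $\tilde\xi-\iota_*\tilde\xi$ is a holomorphic vector field on $C$, and it vanishes. Apply Lemma \ref{lem-descent}.
\EndProof

\begin{lemma}\label{lem-ab}
If $v=2$ and $V$ is a sum of two characters, every tangency point is hyperelliptic.
\end{lemma}

\Proof
Write $E=E_+\oplus E_-$ and $H=H_+\oplus H_-$. By Lemma \ref{lem-local}(a), we may assume that $p$ is a base point of $K_C\otimes E_+$. Then $E_+^{-1}(p)$ has a section $f_+$ which is a non-constant function on $S$. As $\deg E_+\ge0$, the bundle $E_+$ is $\cO(p)$ or of the form $\cO(p-p')$.

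We first show that $h^0(2p)=2$. If the first character is real, the function $f_+^2$ shows this. Otherwise the two characters are inverse to each other. If $p$ is also a base point of $K_C\otimes E_-$, use $f_+f_-$.

In the remaining case there is a vector field $\xi$ with values in $H_-$ and $\kappa(\xi)\ne0$. By (\ref{eq-closed}), $\Lie_\xi$ preserves $H_+$. Along an integral curve of $\xi$ we can therefore choose a basis of $H_+$ killed by $\Lie_\xi$. The ratios of these forms are first integrals of $\tilde\xi$. Near $p$ they are functions of one local first integral, whose restriction to $C$ vanishes to order $e\geq2$. So the map defined by $|K_C\otimes E_+|$ is not injective on any punctured neighbourhood of $p$, and is not birational.

This map is given by $|K_C|$ or by $|K_C-p'|$. In the second case the cover is unramified and $d=2g-2$, so $g\ge4$. Suppose $C$ is not hyperelliptic. Then $|K_C|$ is birational. So is $|K_C-p'|$, since its degree $2g-3$ is odd and less than $3(g-2)$. Hence $C$ is hyperelliptic, our map is the hyperelliptic map followed by an embedding, and $p$ is a Weierstrass point.

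Finally, if $e\ge3$, the components of $f_a$ and $f'_a$ give $h^0(E_\pm^{-1}(2p))\ge h^0(E_\pm^{-1})+2$ for one of the signs. This line bundle has degree at most two, so it is $\cO(2p)$. Then $E_\pm$ is trivial and $h^0(2p)\ge3$, which is absurd.
\EndProof

\subsection{Dihedral groups}

It remains to treat irreducible $V$ with $v=2$. Then $W$ is dihedral, and its rotation subgroup $W_0$ has order $r=3,4$ or $6$. Let $\tilde C=S/W_0$. This is a double cover of $C$, with genus $\tilde g$ and canonical class $\tilde K$.

Besides Clifford's theorem we use two classical facts \cite{ACGH}. On a hyperelliptic curve, a function of degree at most the genus factors through the hyperelliptic map. A non-hyperelliptic curve of genus at least five has at most one $g^1_3$.

\begin{prop}\label{prop-dih}
Suppose that $p$ is a tangency point which is not hyperelliptic. Then it is the only tangency point, $h^0(2p)=1$, and case (c) of Theorem \ref{thm-rigid} holds.
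\end{prop}

\Proof
By Lemma \ref{lem-double}, $P_x$ is an isotropic line. It is preserved by $G$, so $G\subset W_0$. Thus $p$ has two preimages $p^\pm$ in $\tilde C$, where $p^+$ is the image of $x$. Take isotropic coordinates $\lambda_\pm$ on $V$, exchanged by a reflection in $W$, with $P_x$ the $\lambda_+$ axis.

Write $f_a=(f_+,f_-)$. The product $f_+f_-$ has at most a simple pole on $C$, so it is constant. It is not zero, because the reflection exchanges the two factors. Normalise it to be $1$. Then $f_+$ has poles of order $j$ over $p^+$, zeros of order $j$ over $p^-$, and no other zeros or poles. In particular $S\to\tilde C$ is unramified away from $p^\pm$. Note that $j<m$ unless $G=1$.

\smallskip\noindent\underline{Step I}: {\em $G=1$, $e=2$, and $p$ is the only tangency point.}
A form $(\psi_+,\psi_-)$ in $H$ is determined by $\psi_-$. The form $f_+\psi_-$ on $\tilde C$ has at most one pole, which is simple, so it has none. In this way
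$$H\cong H^0(\tilde K)\ \ \mbox{if }G\ne1,\qquad H\cong H^0(\tilde K-p^-)\ \ \mbox{if }G=1.$$
Since $d\ge5$, the degree $rj/m$ of the function $f_+^r$ on $\tilde C$ is at most $\tilde g$ in both cases. So if $\tilde C$ is hyperelliptic, $p^+$ and $p^-$ are Weierstrass points.

When $f'_a=(f'_+,f'_-)$ exists, $f'_-$ has a pole of order at most $m$ at $x$, because $f_-$ is holomorphic there. So the function $f'_+/f_+$ on $\tilde C$ has a simple pole at $p^+$, a pole of order at most $1+\lfloor j/m\rfloor$ at $p^-$, and no other pole. If $G\ne1$, this makes $\tilde C$ hyperelliptic with $p^\pm$ conjugate, a contradiction. So $G=1$ and $\tilde g=d+1\ge6$. Moreover $\tilde C$ is not hyperelliptic, for otherwise $2p^+\sim2p^-$ and $f_+^2$ would be $W_0$-invariant.

A $g^1_3$ on $\tilde C$ is unique, hence invariant under the covering involution, and $2p^+\not\sim2p^-$. Therefore
\begin{equation}\label{eq-nomove}
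h^0(p^-+Z)=1,\qquad h^0(2p^-+c)=1
\end{equation}
for every fibre $Z$ and every ramification point $c$ of $\tilde C\to C$. With $Z=p^++p^-$, the first equality shows that $f'_a$ does not exist, so $e=2$. With the other fibres it shows that $H$ generates $\cE$ away from $p$, so there is no other tangency point.

As $p$ is not hyperelliptic, we now have $h^0(2p)=1$. The curvature takes values in $H^0(T_C(2p))=0$. So we can use (\ref{eq-darboux}) near $x$, with $z=z_0(u)+t^2$ and $\tilde\xi t=-\xi(z_0)/2t$.

\smallskip\noindent\underline{Step II}: {\em There is an anti-invariant function $y_0$ on $\tilde C$ with polar divisor $2p^++2p^-$.}
The forms which vanish at $p$ make up the hyperplane $H^0(\tilde K-2p^-)$ of $H$. By Lemma \ref{lem-local}(a), this is $\ker\kappa$. Every $\psi_-$ vanishes at $x$, so by (\ref{eq-darboux}) the coefficient of $t$ in the component $\lambda_-$ of $\lambda$ is zero for all $u$. For $\xi\in\ker\kappa$, the function $\tilde\xi\lambda_-$ then has no linear term either. Thus a section of $\tilde K-2p^-$ which vanishes at $p^+$ vanishes there twice.

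By Riemann--Roch, $h^0(2p^++2p^-)\ge2$. Since $h^0(2p)=1$, there is an anti-invariant section $y_0\neq0$, and its poles are exactly double. Its four zeros include all the ramification points $c_1,\dots,c_b$ of $\tilde C\to C$. From $\tilde g=2g-1+b/2\ge6$ we get $g\ge3$.

\smallskip\noindent\underline{Step III}: {\em On $S$, the connection has poles only over $p$.}
Let $\tau$ be a coordinate at $c_i$ which is odd under the covering involution. Then $\tilde\xi\tau=\kappa_i(\xi)/\tau+(\mbox{holomorphic})$. If $\kappa_i\ne0$, the congruence (\ref{eq-cong}) holds at $c_i$ with $e=1$ and $m=2$. Since $c_i$ is not a base point of $\tilde K-p^-$, it gives
\begin{equation}\label{eq-ki}
\ker\kappa_i=H^0(\tilde K-p^--c_i).
\end{equation}

For $\xi\in\ker\kappa$, the anti-invariant function $\tilde\xi\log f_+$ has at most simple poles at the $c_i$ and no others. Its product with $y_0$ lies in $H^0(\cO_C(2p))=\CC$. Suppose this product is not always zero. Then $b=4$, and the four $\kappa_i$ restrict to non-zero proportional forms on $\ker\kappa$. By (\ref{eq-ki}), $h^0(2p^-+c_1+\dots+c_4)=4$, contrary to Clifford's theorem.

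So $\tilde\xi f_+=0$ for $\xi\in\ker\kappa$. Up to an additive constant, $\log f_+$ is a non-zero odd function of $\tau$, and its lowest term shows that $\kappa_i(\xi)=0$. If $\kappa_i\ne0$, then $\ker\kappa_i=\ker\kappa$, and (\ref{eq-ki}) contradicts the second equality of (\ref{eq-nomove}). Hence every $\kappa_i$ is zero.

\smallskip\noindent\underline{Step IV}: {\em $tf_+$ is even in $t$.}
Let $\partial=\tilde\xi$, where $\xi(z_0)=1$. By Step III, $\partial$ acts on functions with poles only over $p$, and it raises the order of a pole by two. Put $y=\partial\log f_+$. The functions $y^2$, $y\,\partial y$ and $A=f_+^r+f_+^{-r}$ are defined on $C$. Each has a single pole, at $p$, of order $4$, $6$ and $r$ respectively. A pole of order three cannot occur, since $5$ would then occur as well and $g\le2$. Thus $h^0(3p)=1$, and $r=4$ or $6$.

Suppose that the odd part of $\log(tf_+)$ begins with $\zeta t^k$, where $\zeta\ne0$. Since $\partial t^i=-\frac i2t^{i-2}$, the ratio of the first odd term to the leading term is $\zeta t^k$ times
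$$r\ \mbox{ for }A,\qquad -2k\ \mbox{ for }y^2,\qquad k(k-4)/2\ \mbox{ for }y\,\partial y .$$
The last two numbers differ from $r$, because $k$ is odd and positive. Subtract from $A$ a combination of $y\,\partial y$ and $y^2$ so that the even part has at most a double pole. The odd part of the result begins with $t^{k-r}$. This function is not constant, so $h^0(3p)=1$ forces $r=6$ and $k=1$. Then the orders $4,5,6,7$ all occur. So $g=3$ and $b\ge2$.

The zero divisor of $y$ is now $\sum c_i$ plus the pull-back of an effective divisor $B$ on $C$ of degree at most one. We have
$$\partial^2y=t^{-6}-\tfrac38\zeta t^{-5}+\cdots,\qquad 8y^3=t^{-6}-3\zeta t^{-5}+\cdots .$$
So $\partial y/y$ and $(\partial^2y-8y^3)/y$ are sections of $\cO_C(3p+B)$ with poles of order two and three at $p$. This gives $h^0(3p+B)\ge3$, contradicting $h^0(3p)=1$.

\smallskip
It follows that $y^2$ and $y\,\partial y$ are even in $t$, so they generate a proper subfield of $\CC(C)$. Its index divides $4$ and $6$, and is therefore two. The corresponding involution is $t\mapsto-t$ near $p$, so it preserves the connection. The quotient has functions with single poles of orders two and three at one point, and it is not rational because $h^0(2p)=1$. It is therefore elliptic, and Lemma \ref{lem-descent} applies.
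\EndProof

This proves Theorem \ref{thm-rigid}, apart from its last sentence. Together with Lemma \ref{lem-ell}, it also shows that {\em the connection is flat in every case}, without the extra bound for $g=1$.

\section{The variety $X$}\label{sec-X}

\subsection{Common zeros at tangency points}

The one obstacle to embedding the curves is removed by the following lemma.

\begin{lemma}\label{lem-cusp}
Let $n\ge2$, and let $x$ be a point with trivial stabiliser over a tangency point $p$. If every form in $H$ vanishes at $x$, the system is not irredundant.
\end{lemma}

\Proof
We have $g\ge1$. By the residue criterion there are $f_1,\dots,f_v\in H^0(E^*(p))$ with independent leading coefficients. Their Gram matrix is $A\wp+B$, where $\wp$ is a function with a double pole at $p$, the matrices $A,B$ are constant on $C$, and $A$ is invertible. By Lemma \ref{lem-ell}(b) for $g=1$, and by the classification of tangency points for $g\ge2$, we have $e=2$. Take $z=z_0(u)+t^2$.

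Let $s$ be a coordinate centred at $p$ for which $ds$ is a global holomorphic form. It is odd under the involution $\iota$ defined by $\wp$. If $g\ge2$, then $\iota$ preserves $z$ by Proposition \ref{prop-hyp}, so $s$ is odd in $t$. The vectors $F_i=f_i\,dz/ds$ form a holomorphic frame near $x$. The functions
$$(F_i,\tilde\xi\lambda)=(f_i,\psi_\xi)/ds$$
are ratios of holomorphic forms on $C$. They are constant if $g=1$ and $\iota$-invariant if $g\ge2$, so in both cases they are even in $t$.

The vectors $(\tilde\xi\lambda)(x)$ span $V$. For $g=1$ this follows from $\cE\cong\cO(p)^v$. For $g\ge2$, a vector orthogonal to them would be the leading coefficient of an equivariant map with double poles over $p$. Its product with some $f_i$ would have a triple pole, which is impossible.

Suppose $\lambda$ is not even. It has no linear term, so its odd part begins with $\mu t^{k+2}$, where $k\ge1$ and $\mu\neq0$. For general $\xi_1,\dots,\xi_v$ the matrix $(\tilde\xi_j\lambda)$ is invertible. Its odd part begins with $t^k$ times a non-zero multiple of the rank one matrix $(\xi_j(z_0)\mu)$. The odd part of the matrix $(F_i)$ then also begins with $t^k$ times a matrix of rank one. So the first odd coefficient of the Gram matrix of the $F_i$ has rank one or two.

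But this Gram matrix is $(A\wp+B)(dz/ds)^2$. It is even if $s$ is odd in $t$. Otherwise $g=1$ and $v=n=d\ge3$, and its first odd coefficient is a non-zero multiple of $A$. Both cases are contradictory. Hence $\lambda$ is even, and $t\mapsto-t$ preserves $\Omega$ and every form in $H$.
\EndProof

\subsection{Proof of Theorem \ref{thm-X}}

We give local models of $X$ along a general curve $S$ and glue them.

\medskip\noindent{\it Case i) $n\ge2$.} Near $x\in S$, formula (\ref{eq-darboux}) gives a map $(z,\lambda)$ from $\bbs$ to $\CC\times V$. Two such maps are related by a unique transformation
\begin{equation}\label{eq-trans}
z'=h(z),\qquad\lambda=\frac{dh}{dz}\,\lambda'+k(z),
\end{equation}
and this preserves $dz\wedge d\lambda$.

If $x$ has trivial stabiliser, we take $\CC\times V$ as the model. Away from the tangency points, $z$ is a coordinate on $S$. At a tangency point, $\psi_\xi(x)$ is a multiple of $d\lambda|_S(x)$, so the latter is non-zero by Lemma \ref{lem-cusp}. In both cases a disc of $S$ about $x$ embeds in the model.

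Now let $x$ have stabiliser $G$ of order $m>1$. Choose $z$ to be an eigenfunction of $G$, and average to make $\lambda\,dz$ invariant. In an eigenbasis of $V$ we have
$$\lambda_i=t^{a_i}l_i,\qquad0\le a_i<m,$$
with $l_i$ holomorphic and $G$-invariant.
\begin{trivlist}
\item[-] If $z$ is a coordinate on $S$, take $t=z$, and let the model have coordinates $t,l_1,\dots,l_v$.
\item[-] Otherwise $dz(x)$ comes from $U$, so $z$ is $G$-invariant. Some $\lambda_i$ with $a_i\ne0$ is not identically zero, since otherwise $G$ would preserve every form in $H$. Call it $\lambda_1$. For general $u$ it is a power $t^b$ times an invariant unit, and we rescale $t$ so that $\lambda_1=t^b$. Let the model have coordinates $z,t,l_2,\dots,l_v$.
\end{trivlist}
Each of these models receives an equivariant map from $\bbs$ near $x$, which embeds a disc of $S$. The formulas above map the model to $\CC\times V$, and this map is a local isomorphism where $t\ne0$. We choose one model for each orbit and transport it by $W$.

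Cover $S$ by finitely many such discs, so that each point with non-trivial stabiliser lies only in its own disc. On overlaps, (\ref{eq-trans}) identifies the germs of the models along $S$. By uniqueness these identifications satisfy the cocycle condition and are compatible with $W$. As $S$ is compact, the models glue, after shrinking, to a $W$-manifold $X\supset S$ of dimension $v+1$. The local maps glue to $\bbs\to X$ once $U$ is small, and they embed the nearby curves.

The forms $dz\wedge d\lambda$ define $\Omega_X$. Since $z$ is a coordinate in every model, its level sets define a non-singular foliation with isotropic leaves. The map $\pi$ of Theorem \ref{thm-rigid} is locally a function of $z$, so it factors through $X$. This completes the proof of that theorem.

\medskip\noindent{\it Case ii) $n=1$.} By Lemma \ref{lem-span}, $g=0$ and the components of $\Omega$ are pointwise proportional. Their kernel is a foliation of codimension two, non-singular along the general curve, and $\Omega$ descends to its local leaf spaces. We take these as models.

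The curve is immersed in them. At a point with trivial stabiliser some form in $H$ is non-zero, because $N$ is a subbundle of $\cE$, so $\partial_t$ is not in the kernel of $\Omega$. At any other point, irredundancy shows that $G$ acts non-trivially on the leaf space. The conormal space of the foliation then contains a non-trivial character of $G$, and so it contains $dt$. The transition maps between leaf spaces are unique, and we glue as before.

\medskip
In both cases, contraction with $\Omega_X$ gives an injective map of sheaves $N_{S/X}\to K_S\otimes V$. The composition
$$T_uU\longrightarrow H^0(S,N_{S/X})^W\hookrightarrow H$$
is an isomorphism, so the first arrow is one too. Thus $U$ immerses into the space of invariant deformations of $S$, whose Zariski tangent space has dimension $\dim U$. The two germs coincide.
\EndProof

\section{Examples}\label{sec-ex}

\subsection{Systems from Schiffer variations}

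All three examples come from the classical operation of moving one simple branch point.

\begin{lemma}\label{lem-schiffer}
Let $\bbs_0$ be a family of $W$-curves over a disc with coordinate $\tau$, carrying an invariant non-singular foliation. Suppose that the foliation is transverse to the curves except along one free orbit of sections, lying over $p=p(\tau)$, where it has a first integral $z=\tau+t^2$. Suppose that $H\to\cE_p$ has rank one for all $\tau$. Then a pull-back of $\bbs_0$ by a submersion carries a rank two system for which the leaves are isotropic.
\end{lemma}

\Proof
The forms vanishing at $p$ make up a vector bundle over the disc. Let $U$ be a small ball about a point of its zero section. Each such form is locally $\lambda\,dz$, with $z$ a first integral and $\lambda$ holomorphic. This defines a holomorphic one-form $\Theta=\lambda\,dz$ on the pull-back of $\bbs_0$ to $U$. Choose a holomorphic family of forms $\psi_\tau\in H$ not vanishing at $p$, and put
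$$\Omega=\psi_\tau\wedge d\tau-d\Theta .$$
This form is closed, invariant and divisible by $dz$. Along the zero section, $\xi\mapsto\psi_\xi$ is the identity on the fibres of the bundle and sends $\partial_\tau$ to $\psi_\tau$. So it is an isomorphism nearby.
\EndProof

In each example below, $n=v$ and the forms have no common zero on $S$. Hence condition A holds. The null space of $\Omega$ has generic codimension $v+1$, and saturated subsheaves are subbundles along the general curve, so \^B holds too.

\subsection{Hyperelliptic quotients}

Take polynomials $A$, $B$ of degrees $2g+1$ and $2k\ge2$, and numbers $a_1,\dots,a_{v-1}$, with all the roots and the $a_i$ distinct. For $\tau$ in a disc avoiding these, let $C_\tau$ be the curve $y^2=(x-\tau)A(x)$. Obtain $S_\tau$ by adjoining
$$\sqrt{B(x)},\qquad\sqrt{(x-\tau)(x-a_i)}\quad(1\le i\le v-1).$$
The group $W=(\ZZ/2)^v$ acts on $\chi=\ZZ^v$ by signs. The cover is unramified over the Weierstrass point $p$ at $x=\tau$, and
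$$\cE=K_C(2kp)\oplus K_C(p)^{v-1}.$$
This bundle is generated away from $p$, and evaluation at $p$ has rank one. Lemma \ref{lem-schiffer} applies to the foliation $dx=0$. It gives a system with $d=vg+2k-1$ in which one branch point of $C_\tau\to\PP^1$ moves while the others stay fixed. This proves Theorem \ref{thm-ex}(i).

\subsection{Bielliptic quotients}

Let $W$ be the symmetry group of the square lattice $\chi=\ZZ^2$. It is generated by two reflections with commutator $-1$. Over an elliptic curve $\Sigma$, these define a $W$-cover $S'_\tau$ branched only at a point $\tau$. Let $C_\tau\to\Sigma$ be a double cover branched at $\tau$ and at $2g-3$ fixed points, and let $p$ lie over $\tau$. The normalised fibre product $S_\tau$ is a connected unramified $W$-cover of $C_\tau$. So $d=2g-2$.

The involution of $S_\tau$ over $S'_\tau$ splits $H$ into two parts. The anti-invariant forms come from a cover of $\Sigma$ unramified at $\tau$, so they vanish at $p$. The invariant forms are the sections of the bundle $\cE'$ of $S'_\tau\to\Sigma$, which has rank two and degree one. Up to scale there is one such section. It has no zero, since all quotient bundles of $\cE'$ have positive degree by section \ref{sec-def}. Thus evaluation at $p$ has rank one, and Lemma \ref{lem-schiffer} applies to the fibres over $\Sigma$.

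For $g\ge4$ the curves $C_\tau$ vary in moduli, and they are not hyperelliptic by the Castelnuovo--Severi inequality. Lemma \ref{lem-span} gives $n=2$. A common zero of the forms would give a function of degree two on $C_\tau$, as at the start of the proof of Lemma \ref{lem-cusp}. This proves Theorem \ref{thm-ex}(ii).

\subsection{A foliation without a first integral}

Let $\rho$ be a meromorphic section of $K_C^6$ on an elliptic curve $C$, with divisor $6p-q_1-\dots-q_6$ and all seven points distinct. The pairs $(C,\rho)$ form a family of dimension $7$. They are flat tori with cone points, of the kind studied by Ghazouani and Pirio \cite{GP}. Let $S$ be the cyclic cover on which $\rho=\psi^6$, with $W=\ZZ/6$ acting on $\chi=\ZZ[e^{\pi i/3}]$. The form $\psi$ is holomorphic, and
$$\cE=\cO(p)\oplus L,\qquad\deg L=5,$$
where $\psi$ is the section of $\cO(p)$. So $d=6$, $n=2$, and the sections of $L$ have no common zero as forms on $S$.

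Near $p$ write $\psi=dz$ with $z=t^2$. Replace this double cover of a $z$-disc by the one branched at $z=\tau$, leaving the rest of $C$ unchanged. We obtain pairs $(C_\tau,\rho_\tau)$ of the same kind. Lemma \ref{lem-schiffer} applies to the foliation given by $dz=0$ near $p$ and by the product structure elsewhere.

Suppose that the resulting system has a non-constant invariant map to a closed curve with isotropic fibres. By Proposition \ref{prop-conn}, this map is a function of $z$ near $p$. The meromorphic functions on $C_\tau$ with that property then define a cover $C_\tau\to C'$ which is ramified at $p$, so $C'=\PP^1$. If $h$ is a non-constant one, so that $\rho_\tau/(dh)^6$ has the same property, we see that $\rho_\tau$ is the pull-back of some $\rho'$.

At a point of ramification index $i$ we have
$${\rm ord}\,\rho_\tau+6=i\,({\rm ord}\,\rho'+6).$$
So $\rho'$ has no zeros, and the cover is branched only at the poles of $\rho'$ and at the image of $p$. Over a simple pole of $\rho'$ there lie only points $q_j$, each unramified. There are thus at most three simple poles. The orders of all the poles add up to $12$, so there are at most seven poles.

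Such pairs $(C_\tau,\rho_\tau)$ depend on at most eight points of $\PP^1$ and a scale factor. They form countably many algebraic families of dimension at most $8-3+1=6$. Choose $(C,\rho)$ outside the closures of these families. Then $(C_\tau,\rho_\tau)$ belongs to one of them for only countably many $\tau$, and the map cannot exist over any open subset of $U$. This proves Theorem \ref{thm-ex}(iii).

\end{document}
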